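\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intt}{\operatorname{int}}

\begin{document}

\title[A short proof of Delsarte duality on LCA groups]{A short proof of duality for Delsarte's extremal problem on locally compact Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delsarte's extremal problem asks how large the integral of a normalized positive definite function can be if the function is non-positive outside a given set. Berdysheva, Farkas, Ga\'al, Ramabulana and R\'ev\'esz recently proved that this linear program has no duality gap on any locally compact Abelian group, for general goal and normalizing functionals.

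We give a short, self-contained proof of their theorem in its full generality. The dual measure comes from one application of the algebraic Hahn--Banach theorem on the space of compactly supported continuous functions. A single family of test functions shows both that Hahn--Banach applies and that the resulting measure is translation bounded. The proof uses no structure theory, no description of dual spaces and no dual cone intersection formula.
\end{abstract}

\maketitle

\section{Introduction}

Delsarte \cite{Del} introduced linear programming as a way of bounding the size of codes. In its Fourier analytic form the method bounds the density of sphere packings, see Cohn, Elkies \cite{CE} and Viazovska \cite{Via}. It also applies to packings in locally compact Abelian (LCA) groups, see Berdysheva, R\'ev\'esz \cite{BR}. The underlying extremal problem is the following.

\begin{definition}
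Let $G$ be an LCA group with Haar measure $\lambda$, let $\Omega\subseteq G$ be symmetric with $0\in\intt\Omega$, and write $\Omega^c:=G\setminus\Omega$. For a space $\FF$ of real-valued, continuous, integrable functions, the \textbf{Delsarte constant} is
\[
D_G(\FF,\Omega):=\sup\Bigl\{\int_G f\dd\lambda:\ f\in\FF \text{ positive definite},\ f(0)=1,\ f|_{\Omega^c}\le0\Bigr\}.
\]
\end{definition}

This is a linear program, in general of infinite dimension, so equality with the value of its dual requires proof. For finite groups see Matolcsi, Ruzsa \cite{MR}, and for $\mathbb Z^d$ see R\'ev\'esz \cite{Rev} and Virosztek \cite{Vir}. Compact settings were treated by Arestov, Babenko \cite{AB} and in \cite{Gelfand}. On $\RR^d$ strong duality was proved by Cohn, de Laat, Salmon \cite{CLS}, and by Kolountzakis, Lev, Matolcsi \cite{KLM} for domains with continuous boundary.

Berdysheva, Farkas, Ga\'al, Ramabulana and R\'ev\'esz \cite[Theorem 5.3]{BFGRR} then settled the case of an arbitrary LCA group. They work in the Wiener amalgam space $X=C^{\infty,1}(G;\RR)$, and they allow general translation bounded measures in place of $\lambda$ and of the Dirac measure $\delta_0$. Salmon \cite{Sal} has applied their theorem to fibered sphere packings. Broucke and R\'ev\'esz \cite{BrR} have adapted their scheme to the Tur\'an problem, whose two-sided sign condition we do not consider here. For the classical functionals the theorem reads as follows; the notions involved are recalled in Section~\ref{sec:back}.

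\begin{theorem}[\cite{BFGRR}]\label{thm:first}
With $G$ and $\Omega$ as above, $D_G(X,\Omega)$ is the infimum of those $s\in\RR$ for which $s\delta_0+\kappa-\lambda$ is of positive type for some translation bounded measure $\kappa\ge0$ supported in $\overline{\Omega^c}$.
\end{theorem}

Our purpose is to give a simpler proof of the general result, stated below as Theorem~\ref{thm:main}.

The proof in \cite{BFGRR} builds on Virosztek \cite{Vir} and Ga\'al, R\'ev\'esz \cite{GR}, and takes place in the Banach space $X$. It identifies the dual space of $X$, and the dual cones of the cone $P$ of positive definite functions and of the cone $Q$ given by the sign condition. It then proves $P-Q=X$, by summing ``sign swap'' functions over a lattice tiling of the group. Finally it invokes an intersection formula of Jeyakumar and Wolkowicz \cite{JW}, which rests on a theorem of Attouch and Brezis \cite{AtB}.

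All of these steps can be omitted if one looks for the positive measure $\kappa$ directly, as a functional on compactly supported functions. A positive functional is automatically a measure, so no continuity has to be arranged. A compactly supported function lies below a finite combination of translates of one bump function, so no infinite sum occurs. Translation boundedness of $\kappa$ is checked afterwards, in one line.

The ingredients have known sources. The test functions $t_x$ in \eqref{eq:tx} are, up to a constant factor, the building blocks of the sign swap lemma \cite[Lemma 4.2]{BFGRR}, and the rescaling in the proof of Theorem~\ref{thm:main} is that of \cite[Lemma 2.3]{BFGRR}. The functional $p$ in \eqref{eq:p} is the optimal value of a perturbed program, a standard device of convex duality \cite{Roc}, and we use it as in the proof of M.~Riesz's extension theorem. Domination by finitely many translates is familiar from the construction of Haar measure. The estimate \eqref{eq:tb} is a variant of the classical fact that positive measures of positive type are translation bounded \cite[\S4]{BF}. Our contribution is the observation that these suffice.

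Section~\ref{sec:back} fixes the notation and proves the classical lemma needed for weak duality. Section~\ref{sec:HB} constructs the dual measure. The main theorem is stated and proved in Section~\ref{sec:main}.

\section{Background on functions and measures on LCA groups}\label{sec:back}

Throughout, $G$ is an arbitrary LCA group with dual group $\widehat G$, and $C_c:=C_c(G;\RR)$ is the space of real-valued continuous functions with compact support. Convolution is denoted by $\star$, and for a function $h$ on $G$ we put
\[
T_xh(y):=h(y-x),\qquad \widetilde h(y):=\overline{h(-y)},\qquad h^e(y):=\tfrac12\bigl(h(y)+h(-y)\bigr).
\]
We write $f\gg0$ if $f$ is positive definite, that is, if $\sum_{j,k}c_j\overline{c_k}f(x_j-x_k)\ge0$ for all finite families $x_j\in G$, $c_j\in\CC$. In that case $\widetilde f=f$, so $\operatorname{Re}f$ is even and positive definite, and $\operatorname{Im}f$ is odd. Every function $v\star\widetilde v$ with $v\in C_c(G;\CC)$ is positive definite. Let $P_c$ be the convex cone of positive definite functions in $C_c$.

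We use four textbook theorems, for which see \cite[Theorem 3.2]{RudFA} and \cite[Chapter 1 and Appendix E]{Rud}.
\begin{itemize}
\item \emph{Hahn--Banach.} A real-valued, subadditive, positively homogeneous function on a real vector space dominates some linear functional.
\item \emph{Riesz.} A positive linear functional on $C_c$ is integration against a positive Radon measure.
\item \emph{Bochner.} A continuous $f\gg0$ has the form $f(x)=\int_{\widehat G}\gamma(x)\dd m(\gamma)$ with a finite positive Radon measure $m$.
\item \emph{Plancherel.} The Fourier transform is a unitary map of $L^2(G)$ onto $L^2(\widehat G)$, for a suitably normalized Haar measure on $\widehat G$.
\end{itemize}

\subsection{The spaces $M$ and $X$}

A real Radon measure $\psi$ is a difference of two positive ones, regarded as a functional on $C_c$. We write $\langle h,\psi\rangle=\int_G h\dd\psi$, also for complex-valued $h$. The measure $\psi$ is \emph{even} if it annihilates the odd functions in $C_c$. It is \emph{translation bounded} if $\sup_{x\in G}|\psi|(K+x)<\infty$ for every compact $K$. By compactness, it is enough to check this with one non-empty open set in place of $K$. The real translation bounded measures form a vector space $M$.

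Fix a partition $(B+\ell)_{\ell\in L}$ of $G$ into translates of a relatively compact Borel set $B$, such that each compact set meets only finitely many cells. The partitions chosen in \cite{BFGRR} are of this kind. The amalgam space is
\[
X:=C^{\infty,1}(G;\RR):=\Bigl\{f\in C(G;\RR):\ \sum_{\ell\in L}\sup_{B+\ell}|f|<\infty\Bigr\}.
\]
We need only two immediate properties of $X$. First, $C_c\subseteq X$. Second, for $f\in X$ and $\psi\in M$,
\begin{equation}\label{eq:int}
\int_G|f|\dd|\psi|=\sum_{\ell\in L}\int_{B+\ell}|f|\dd|\psi|\le \sup_{x\in G}|\psi|(\overline B+x)\cdot\sum_{\ell\in L}\sup_{B+\ell}|f|<\infty .
\end{equation}
Here only countably many terms are non-zero.

\subsection{Measures of positive type}

A real Radon measure $\nu$ is \emph{of positive type}, written $\nu\gg0$, if $\langle v\star\widetilde v,\nu\rangle\ge0$ for all $v\in C_c(G;\CC)$. The next lemma is classical, see Argabright, Gil de Lamadrid \cite[Theorem 4.3]{AG}. We prove it to keep the paper self-contained.

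\begin{lemma}\label{lem:weak}
If $f\in X$ and $\nu\in M$ satisfy $f\gg0$ and $\nu\gg0$, then $\langle f,\nu\rangle\ge0$.
\end{lemma}

\begin{proof}
Let $k=v\star\widetilde v$ with $v\in C_c(G;\CC)$. For each character $\gamma$ we have $\gamma k=(\gamma v)\star\widetilde{\gamma v}$. Hence the theorems of Bochner and Fubini give
\[
\langle kf,\nu\rangle=\int_{\widehat G}\langle\gamma k,\nu\rangle\dd m(\gamma)\ge0 .
\]
It remains to choose $k$ close to $1$. Let $\ve>0$. By \eqref{eq:int} there is a compact $K$ with $\int_{G\setminus K}|f|\dd|\nu|<\ve$. The characters with $|1-\gamma|<\ve$ on $K$ form a non-empty open set $N\subseteq\widehat G$. By Plancherel's theorem there is a unit vector $w\in L^2(G)$ with $\widehat w=0$ outside $N$, and then
\[
w\star\widetilde w(x)=\int_N|\widehat w(\gamma)|^2\gamma(x)\dd\gamma
\]
is within $\ve$ of $1$ on $K$. Choose $v\in C_c(G;\CC)$ with $\|v\|_2=1$ and $\|v-w\|_2<\ve$. By the Cauchy--Schwarz inequality, $|k|\le1$ and $|k-w\star\widetilde w|\le2\ve$ on $G$. Thus $|1-k|\le3\ve$ on $K$, and
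\[
\langle f,\nu\rangle\ge-\int_G|1-k|\,|f|\dd|\nu|\ge-3\ve\int_G|f|\dd|\nu|-2\ve .
\]
Now let $\ve\to0$.
\end{proof}

\section{A Hahn--Banach construction of the dual measure}\label{sec:HB}

The following proposition replaces the dual cone intersection formula.

\begin{proposition}\label{prop:key}
Let $A\subseteq G$ be closed and symmetric with $0\notin A$. Let $\mu\in M$ be even, and suppose that
\begin{equation}\label{eq:hyp}
\langle f,\mu\rangle\ge0\qquad\text{for all $f\in P_c$ with $f|_A\le0$.}
\end{equation}
Then there is $\kappa\in M$ with $\kappa\ge0$, $\supp\kappa\subseteq A$ and $\mu+\kappa\gg0$.
\end{proposition}

\begin{proof}
Take a non-zero $u\ge0$ in $C_c$ whose support is so small that $r:=u\star\widetilde u$ vanishes on $A$. The function $r$ is even and non-negative, and $r(0)>0$. After rescaling $u$, we have $r\ge1$ on an open neighborhood $U$ of $0$. For $x\in G$ put
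\begin{equation}\label{eq:tx}
t_x:=\tfrac12\,(u-T_xu)\star\widetilde{(u-T_xu)}=r-\tfrac12(T_xr+T_{-x}r)=r-(T_xr)^e .
\end{equation}
Being half a convolution square, $t_x$ belongs to $P_c$.

Say that $f$ \emph{compensates} $h\in C_c$ if $f\in P_c$ and $f+h^e\le0$ on $A$. This relation is preserved under sums and positive multiples of the pairs $(f,h)$. Since $r$ vanishes on $A$, the function $t_x$ compensates $T_xr$. Define
\begin{equation}\label{eq:p}
p(h):=\inf\{\langle f,\mu\rangle:\ f\text{ compensates }h\}\qquad(h\in C_c).
\end{equation}

We check that $p(h)$ is finite. Cover $\supp h$ by finitely many sets $U+x_j$. Then $h\le\|h\|_\infty\sum_jT_{x_j}r$ on $G$, so $\|h\|_\infty\sum_jt_{x_j}$ compensates $h$, and $p(h)<\infty$. In the same way some $g$ compensates $-h$. If $f$ compensates $h$, then $f+g\le0$ on $A$, so $\langle f,\mu\rangle\ge-\langle g,\mu\rangle$ by \eqref{eq:hyp}. Thus $p(h)>-\infty$.

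So $p$ is real-valued, subadditive and positively homogeneous. The Hahn--Banach theorem yields a linear functional $\kappa\le p$ on $C_c$. In other words,
\begin{equation}\label{eq:dom}
\langle h,\kappa\rangle\le\langle f,\mu\rangle\qquad\text{whenever $f$ compensates $h$.}
\end{equation}
We apply \eqref{eq:dom} three times.

\smallskip
(a) \emph{The function $0$ compensates every $h$ with $h^e\le0$ on $A$}, so $\langle h,\kappa\rangle\le0$ for such $h$. Taking $h\le0$ shows that $\kappa$ is a positive functional, hence a positive Radon measure. If $h$ is odd, or if $h$ vanishes on the symmetric set $A$, then both $h$ and $-h$ qualify, and $\langle h,\kappa\rangle=0$. Therefore $\kappa$ is even and $\supp\kappa\subseteq A$.

\smallskip
(b) \emph{Every $f\in P_c$ compensates $-f$}, because $f$ is even. So the even measure $\nu:=\mu+\kappa$ is non-negative on $P_c$. For $v\in C_c(G;\CC)$, the real part of $v\star\widetilde v$ lies in $P_c$ and the imaginary part is odd. Therefore $\nu\gg0$.

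\smallskip
(c) \emph{The function $t_x$ compensates $T_xr$.} So for all $x\in G$,
\begin{equation}\label{eq:tb}
\kappa(U+x)\le\langle T_xr,\kappa\rangle\le\langle t_x,\mu\rangle\le2\|r\|_\infty\sup_{y\in G}|\mu|(\supp r+y).
\end{equation}
The last expression is finite and independent of $x$. Therefore $\kappa\in M$.
\end{proof}

\section{Strong duality for the Delsarte problem}\label{sec:main}

For $\Omega\subseteq G$ and $\sigma\in M$ we put, in the notation of \cite{BFGRR},
\begin{align*}
\FF_G^\sigma(\Omega)&:=\{f\in X:\ f\gg0,\ f|_{\Omega^c}\le0,\ \langle f,\sigma\rangle=1\},\\
\MM_G(\Omega^c)&:=\{\nu-\kappa:\ \nu,\kappa\in M,\ \nu\gg0,\ \kappa\ge0,\ \supp\kappa\subseteq\overline{\Omega^c}\}.
\end{align*}
A measure $\sigma\in M$ is \emph{strictly positive definite} if it is even and $\langle f,\sigma\rangle>0$ for every non-zero $f\in X$ with $f\gg0$. (Evenness is automatic for a real measure of positive type \cite[Proposition 4.1]{AG}.) As usual, $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

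\begin{theorem}[{\cite[Theorem 5.3]{BFGRR}}]\label{thm:main}
Let $G$ be any LCA group, and let $\Omega\subseteq G$ be symmetric with $0\in\intt\Omega$. Let $\rho\in M$ be even, and let $\sigma\in M$ be strictly positive definite. Then the primal and dual values
\[
\alpha:=\inf\{\langle f,\rho\rangle:\ f\in\FF_G^\sigma(\Omega)\},\qquad
\omega:=\sup\{s\in\RR:\ \rho-s\sigma\in\MM_G(\Omega^c)\}
\]
are equal.
\end{theorem}

\begin{proof}
The set $A:=\overline{\Omega^c}$ is closed and symmetric, and $0\notin A$. A continuous function is non-positive on $\Omega^c$ if and only if it is non-positive on $A$. Let $\alpha_c$ be the infimum of $\langle f,\rho\rangle$ over $f\in\FF_G^\sigma(\Omega)\cap C_c$. Clearly $\alpha\le\alpha_c$. We show that $\omega\le\alpha$ and $\alpha_c\le\omega$.

Let $f\in\FF_G^\sigma(\Omega)$, and let $\rho-s\sigma=\nu-\kappa$ as in the definition of $\MM_G(\Omega^c)$. Then
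\[
\langle f,\rho\rangle-s=\langle f,\nu\rangle-\langle f,\kappa\rangle\ge0,
\]
by Lemma~\ref{lem:weak} and because $f\le0$ on $\supp\kappa$. Hence $\omega\le\alpha$.

Now let $s\le\alpha_c$ be real, and consider the even measure $\mu:=\rho-s\sigma\in M$. If $0\ne f\in P_c$ and $f|_A\le0$, then $\langle f,\sigma\rangle>0$ and $f/\langle f,\sigma\rangle\in\FF_G^\sigma(\Omega)\cap C_c$. Therefore $\langle f,\rho\rangle\ge s\langle f,\sigma\rangle$, which is \eqref{eq:hyp}. With $\kappa$ from Proposition~\ref{prop:key} we get
\[
\rho-s\sigma=(\mu+\kappa)-\kappa\in\MM_G(\Omega^c),
\]
so $s\le\omega$. Hence $\alpha_c\le\omega$. (If $\alpha_c=-\infty$, there is no such $s$ and this inequality is trivial.)
\end{proof}

\begin{remark}[The Delsarte constant]
The choice $\rho=-\lambda$, $\sigma=\delta_0$ gives $\alpha=-D_G(X,\Omega)$. Replacing $s$ by $-s$ in the dual problem, we obtain Theorem~\ref{thm:first}.
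\end{remark}

\begin{remark}[Attainment and function classes]
If $\alpha$ is finite, we may take $s=\alpha$ in the proof, so the dual supremum is attained. The proof also gives $\alpha=\alpha_c$, so every function space between $C_c$ and $X$ leads to the same primal value. For related statements see \cite{KLM} and \cite{BR}, respectively.
\end{remark}

\begin{remark}[The normalizing functional]
Strict positivity of $\sigma$ can be weakened: it suffices that $\sigma\in M$ is even and $\FF_G^\sigma(\Omega)\cap C_c\neq\emptyset$. Indeed, then $\alpha_c<\infty$, and we only have to verify \eqref{eq:hyp} for $\mu=\rho-\alpha_c\sigma$ when $\alpha_c$ is finite. Given $f\in P_c$ with $f|_A\le0$, choose $t>0$ with $1+t\langle f,\sigma\rangle>0$. For every $g\in\FF_G^\sigma(\Omega)\cap C_c$, the function $g+tf$ is a positive multiple of a member of that set, so $\langle g,\mu\rangle+t\langle f,\mu\rangle\ge0$. The infimum of $\langle g,\mu\rangle$ over these $g$ is $0$, and so $\langle f,\mu\rangle\ge0$.
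\end{remark}

\end{document}
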